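\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}

\begin{document}

\title[Magnitude of convex bodies in high dimensions]
{On the magnitude of convex bodies\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leinster and Willerton conjectured that the magnitude of a convex body is a linear combination of its intrinsic volumes. This is known to be false. Here it is shown that a corrected formula becomes true for large bodies as the dimension grows. The magnitude of every convex body in $\R^n$ is the normalized volume of its parallel body at a radius between $cn$ and $(\frac12+o(1))n$, and the bodies for which this radius is asymptotic to $n/2$ are characterized. The upper bound holds for all compact sets. It is also shown that the normalized magnitudes of the products of a fixed convex body with high-dimensional cubes converge to its Steiner polynomial, and so determine all of its intrinsic volumes.
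\end{abstract}

\maketitle

\section*{Introduction}

Magnitude is a real-valued measure of the size of a metric space, introduced by Leinster~\cite{Leinster}. In~\cite{LW} Leinster and Willerton computed it for line segments, circles and Cantor sets. They were led to conjecture that at large scales it obeys the inclusion-exclusion principle, and that for a compact convex set $K\subset\R^n$ it is given exactly by
\[
 |K|=\sum_{i=0}^n\frac{\V_i(K)}{i!\,\omega_i}.
\]
Here $\V_i$ is the $i$th intrinsic volume and $\omega_i$ is the volume of the $i$-dimensional unit ball. Barcel\'o and Carbery~\cite{BC} disproved this Convex Magnitude Conjecture by finding that the magnitude of a five-dimensional ball is not a polynomial in its radius. So no change of coefficients can give an exact formula.

In this paper we let the dimension grow. In that limit the magnitude of a large convex body \emph{is} given by a linear combination of intrinsic volumes, and the combination has a simple geometric meaning: \emph{magnitude measures the volume of the set of points within distance about $n/2$ of the body}. We prove this with estimates that are uniform in the dimension, the shape and the scale, and with no assumption of smoothness.

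\subsection*{Magnitude as a parallel volume}

Let $B$ be the closed unit ball of $\R^n$, and for a compact set $X\subset \R^n$ write $X_r:=X+rB$ for its \emph{parallel set} at radius $r$. By a \emph{convex body} in $\R^n$ we mean a compact convex set with non-empty interior. Any compact convex set with more than one point is a convex body in its affine span. For a convex body $K$, Steiner's formula says that
\begin{equation}\label{eq:Steiner}
 \Vol(K_r)=\sum_{k=0}^n\omega_k\V_{n-k}(K)\,r^k .
\end{equation}
The magnitude of $K$ is finite and is at least the \emph{volume term}
\[
 v(K):=\frac{\Vol(K)}{n!\,\omega_n};
\]
see~\cite[Section~3.5]{Leinster}. Hence there is a unique number $r(K)\ge0$, which we call the \emph{magnitude radius}, such that
\[
 |K|=\frac{\Vol(K_{r(K)})}{n!\,\omega_n}.
\]
If $r(K)$ depended only on $n$ then magnitude would be a linear combination of intrinsic volumes, and in particular would satisfy inclusion-exclusion on convex bodies. Our aim is to show how nearly this is so.

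Throughout the paper we put
\[
 \nu:=\frac{n+1}2,
\]
and we let $\rho$ be the first positive critical point of the Bessel function $J_\nu$, so that $\rho=n/2+O(n^{1/3})$. Define the \emph{mean codimension} of $K$ by
\[
 \kappa(K):=\frac{\sum_k k\,\omega_k\V_{n-k}(K)\,\nu^k}{\sum_k\omega_k\V_{n-k}(K)\,\nu^k}.
\]
This records which terms dominate Steiner's formula at radius $\nu$. It decreases from $n$ to $0$ as $K$ is scaled up from a point. Finally, set
\[
 \psi(x):=\sqrt{x\log(e/x)}\quad(0<x\le1),
 \qquad
 \epsilon(K):=\psi\Bigl(\frac{\kappa(K)+1}{n+1}\Bigr).
\]
The function $\psi$ is concave and increases from $0$ to $1$.

\begin{MainTheorem}
There is an absolute constant $C$ such that, for every $n\ge1$ and every convex body $K$ in $\R^n$,
\[
 \nu\,e^{-C\epsilon(K)}\;\le\; r(K)\;\le\;\rho-\frac{\kappa(K)^2}{128\,\rho}.
\]
In particular:
\begin{enumerate}
\item $cn\le r(K)\le n/2+O(n^{1/3})$ for all $K$, where $c>0$ is an absolute constant;
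\item for a sequence of convex bodies $K^{(n)}\subset\R^n$, we have $r(K^{(n)})/n\to1/2$ if and only if $\kappa(K^{(n)})/n\to0$.
\end{enumerate}
\end{MainTheorem}

Part~(1) places the magnitude of every convex body between two linear combinations of its intrinsic volumes, both having exactly the right volume term. Part~(2) says that the formula which should replace the conjectured one is
\[
 S(K):=\frac{\Vol(K_\nu)}{n!\,\omega_n}
 =\frac1{n!\,\omega_n}\sum_{k=0}^n\omega_k\Bigl(\frac{n+1}2\Bigr)^k\V_{n-k}(K).
\]
Theorem~\ref{Thm:Valuation} turns this into estimates for $|K|$ itself. They give, as $n\to\infty$,
\begin{align*}
 \log\frac{|K|}{v(K)}&\sim\log\frac{S(K)}{v(K)}
   &&\text{if }\kappa(K)=o(n),\\
 |K|-v(K)&\sim S(K)-v(K)
   &&\text{if }\kappa(K)=o\bigl((n/\log n)^{1/3}\bigr).
\end{align*}
Both ranges allow $\kappa(K)\to\infty$. In that case the volume term is a vanishing fraction of the magnitude, and the intrinsic volumes that matter have unbounded codimension. For instance, part~(2) applies to cubes as soon as their side is large compared with $\sqrt n$.

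The upper bound in part~(1) has nothing to do with convexity. We show in Theorem~\ref{Thm:Upper} that every non-empty compact set $X\subset\R^n$ satisfies
\[
 |X|\le\frac{\Vol(X_\rho)}{n!\,\omega_n}.
\]

A set of fixed dimension can be brought into high dimension by taking its product with a cube, and then all of the errors disappear in the limit. If $X\subset\R^d$ is compact and is the closure of its interior, then Theorem~\ref{Thm:Product} says that, with the Euclidean metric on the product,
\[
 \lim_{N\to\infty}\frac{(N+d)!\,\omega_{N+d}}{N^{3N+d}}\,
 \bigl|NX\times[0,N^3]^N\bigr|=\Vol(X_{1/2}).
\]
For a convex body, or for a smooth domain at any sufficiently large scale, the right-hand side is exactly a linear combination of all the intrinsic volumes, including the Euler characteristic.

\subsection*{Relation to earlier work}

The closest earlier results concern a fixed smooth domain $X\subset\R^n$ which is scaled up. Barcel\'o and Carbery~\cite{BC} found the leading term of $|tX|$ as $t\to\infty$. Gimperlein and Goffeng~\cite{GG} obtained a complete asymptotic expansion for odd $n$, and with Louca~\cite{GGL} they extended it to all $n$. For a smooth convex body it begins
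\[
 n!\,\omega_n|tK|=\V_n(K)t^n+(n+1)\V_{n-1}(K)t^{n-1}
 +\tfrac\pi4(n+1)^2\V_{n-2}(K)t^{n-2}+O(t^{n-3}).
\]
These are the first three terms of $n!\,\omega_nS(tK)$, which is the reason for our choice of $\nu$. The fourth term involves the Willmore energy and is not an intrinsic volume~\cite{GGWillmore}. The error terms in these expansions depend on the body and the dimension in an unspecified way.

For general convex bodies, Meckes~\cite{MeckesIV} proved the upper bound $|K|\le\sum_i4^{-i}\omega_i\V_i(K)$. This is better than ours for small bodies, but for large ones it exceeds the magnitude by a factor of $(\pi/2)^{n+o(n)}$.

There is a precedent for our point of view in the $\ell_1$ metric. Leinster and Meckes~\cite[Theorem~4.6]{LM} found an exact formula for the magnitude of a convex body in $\ell_1^n$, and, as is noted in~\cite{MeckesIV}, it can be written as $\Vol(\frac12K+[0,1]^n)$.

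Two questions are left open. When $\kappa(K)$ is comparable to $n$ we determine $r(K)$ only up to a constant factor. Also, Leinster and Meckes~\cite[Section~5]{LM} ask whether the single function $t\mapsto|tK|$ determines the intrinsic volumes of $K$, whereas our recovery of them uses the products of $K$ with cubes.

\subsection*{How the paper is arranged}

The first section collects the facts that we need about magnitude and about Steiner's formula. The second section proves the upper bound, by convolving a weighting with a compactly supported function made from $J_\nu$. The third section proves the lower bound, by restricting the extremal problem for magnitude to the rays normal to the body. In the fourth section the two bounds are combined to give the Main Theorem, which is then applied to balls and cubes. The fifth section deals with products.

The letters $c$ and $C$ denote positive absolute constants, whose values may change from one occurrence to the next.

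\section{The magnitude and parallel volume of a compact set}

This section recalls two descriptions of the magnitude of a subset of $\R^n$, one for each of our bounds, and records some elementary properties of parallel volumes.

\subsection{Two descriptions of magnitude}

We write $\|x\|$ for the Euclidean norm. A finite set $A\subset\R^n$ has a unique \emph{weighting}, that is, a family of real numbers $w_a$ with $\sum_{b\in A}e^{-\|a-b\|}w_b=1$ for all $a\in A$. Its magnitude is
\begin{equation}\label{eq:Finite}
 |A|=\sum_aw_a=\sum_{a,b}e^{-\|a-b\|}w_aw_b .
\end{equation}
The magnitude of a non-empty compact set is the supremum of the magnitudes of its finite subsets~\cite{Leinster,MeckesPD}. In particular it is at least $1$.

With the convention $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}\dd x$, the Fourier transform of $e^{-\|x\|}$ is $n!\,\omega_n(1+\|\xi\|^2)^{-\nu}$. Define the Sobolev norms by
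\[
 \|u\|_{H^s}^2:=(2\pi)^{-n}\int_{\R^n}(1+\|\xi\|^2)^s|\hat u(\xi)|^2\dd\xi .
\]
Elements of $H^\nu(\R^n)$ are continuous, as $\nu>n/2$. The second description is due to Meckes~\cite[Theorem~4.1 and Section~5]{MeckesMDC}; see also~\cite{BC}.

\begin{thm}[Meckes]\label{Thm:Meckes}
For a non-empty compact set $X\subset\R^n$,
\[
 n!\,\omega_n|X|=\inf\bigl\{\|u\|_{H^\nu}^2 : u\in H^\nu(\R^n)\text{ is real-valued and }u=1\text{ on }X\bigr\}.
\]
\end{thm}

Put $m:=\lfloor\nu\rfloor$, so that $n\le 2m\le n+1$. Write $\|\nabla^ju\|^2$ for the sum of $(\partial_{i_1}\cdots\partial_{i_j}u)^2$ over all $j$-tuples of indices. The binomial theorem gives
\begin{equation}\label{eq:Local}
 \|u\|_{H^\nu}^2\ge\|u\|_{H^m}^2=\int_{\R^n}\sum_{j=0}^m\binom mj\|\nabla^ju\|^2\dd x .
\end{equation}
For any unit vector $\theta$, the Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{eq:Directional}
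 |(\theta\cdot\nabla)^ju|\le\|\nabla^ju\| .
\end{equation}

\subsection{The Steiner polynomial}

For background on convex bodies see~\cite{Schneider}.

\begin{lemma}\label{Lemma:Steiner}
Let $K$ be a convex body in $\R^n$, and write $f(r)=\Vol(K_r)=\sum_ka_kr^k$. Put $\kappa(r):=rf'(r)/f(r)$, so that $\kappa(K)=\kappa(\nu)$. Then for $r>0$:
\begin{enumerate}
\item $\kappa(r)$ is increasing and lies between $0$ and $n$;
\item $\kappa(r)/r$ is decreasing, and $\kappa(r)\le\log(f(r)/f(0))$;
\item $\sum_kk^2a_kr^k\le(1+\kappa(r))\sum_kka_kr^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $a_kr^k/f(r)$ form a probability distribution on $\{0,\dots,n\}$, with mean $\kappa(r)$ and variance $r\kappa'(r)$. This gives~(1). By the Brunn--Minkowski inequality $\log f$ is concave, which gives~(2). It also gives $f''/f'\le f'/f$, and (3) follows because the ratio of the two sums there is $1+rf''(r)/f'(r)$.
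\end{proof}

\section{The magnitude of a compact set: an upper bound}

In this section we bound the magnitude of an arbitrary compact set by its parallel volumes. Smoothing a sum of point masses with a compactly supported function and then using Plancherel's theorem is a standard device, familiar for example from Gallagher's lemma~\cite{Gallagher}. What matters here is the choice of function, whose Fourier transform is the expression appearing in Sonine's second finite integral for Bessel functions.

We need the following classical facts~\cite[Sections~10.9 and~10.21]{NIST}. By Poisson's integral, $J_\nu(z)/z^\nu$ is an even entire function bounded by a constant multiple of $e^{|\Imag z|}$. If $j_1<j_2<\cdots$ are the positive zeros of $J_\nu$, then this entire function is a positive multiple of $\prod_i(1-z^2/j_i^2)$. Lastly,
\begin{equation}\label{eq:Rho}
 \nu<\rho<j_1\quad\text{and}\quad\rho\le\nu+C\nu^{1/3}.
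\end{equation}

\begin{lemma}\label{Lemma:Bessel}
We have $|J_\nu(x)|\le J_\nu(\rho)$ for all $x\ge0$. Moreover, for $0\le\delta\le\frac12$,
\[
 J_\nu(\rho)^2\le e^{4\delta^{3/2}\rho}\,J_\nu\bigl((1-\delta)\rho\bigr)^2 .
\]
\end{lemma}

\begin{proof}
The function $J_\nu$ increases from $0$ on $[0,\rho]$. For $x>\nu$, Bessel's equation $x(xJ_\nu')'+(x^2-\nu^2)J_\nu=0$ gives
\[
 \Bigl(J_\nu^2+\frac{(xJ_\nu')^2}{x^2-\nu^2}\Bigr)'
 =-\frac{2x\,(xJ_\nu')^2}{(x^2-\nu^2)^2}\le0 .
\]
The bracket equals $J_\nu(\rho)^2$ at $x=\rho$, and the first assertion follows.

For the second, consider on $(0,\rho]$ the function
\[
 y(x):=\frac{xJ_\nu'(x)}{J_\nu(x)}=\nu-2\sum_i\frac{x^2}{j_i^2-x^2}.
\]
Bessel's equation becomes $y^2=\nu^2-x^2-xy'$. The series shows that $-xy'$ is increasing, and since $y(\rho)=0$ its value at $\rho$ is $\rho^2-\nu^2$. Hence $y(x)^2\le\rho^2-x^2\le2\rho(\rho-x)$, and
\[
 \log\frac{J_\nu(\rho)}{J_\nu((1-\delta)\rho)}
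 =\int_{(1-\delta)\rho}^\rho\frac{y(x)}x\dd x
 \le\frac2\rho\int_0^{\delta\rho}\sqrt{2\rho t}\dd t
 =\frac{4\sqrt2}3\,\delta^{3/2}\rho\le2\delta^{3/2}\rho.\qedhere
\]
\end{proof}

\begin{thm}\label{Thm:Upper}
Let $X\subset\R^n$ be non-empty and compact. For $0<r\le\rho$,
\[
 n!\,\omega_n|X|\le\frac{J_\nu(\rho)^2}{J_\nu(r)^2}\,\Vol(X_r).
\]
In particular $n!\,\omega_n|X|\le\Vol(X_\rho)$.
\end{thm}

\begin{proof}
For $\zeta\in\C^n$ let $z$ be a square root of $1+\sum_i\zeta_i^2$, and put
\[
 \Phi(\zeta):=J_\nu(rz)/z^\nu .
\]
The right-hand side is even and entire in $z$, so $\Phi$ is a well-defined entire function on $\C^n$. We have
\[
 2(\Imag z)^2=|z^2|-\Real z^2\le\sum_i\bigl(|\zeta_i|^2-\Real\zeta_i^2\bigr)=2\|\Imag\zeta\|^2 ,
\]
so $\Phi$ is bounded by a constant multiple of $e^{r\|\Imag\zeta\|}$. By the Paley--Wiener--Schwartz Theorem~\cite[Theorem~7.3.1]{Hormander}, $\Phi$ is therefore the Fourier transform of a distribution $\phi$ supported in $rB$. For real $\xi$, Lemma~\ref{Lemma:Bessel} gives
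\begin{equation}\label{eq:Multiplier}
 \Phi(\xi)^2\le J_\nu(\rho)^2(1+\|\xi\|^2)^{-\nu}.
\end{equation}
Thus $\phi$ is a square-integrable function, and $\int\phi=\Phi(0)=J_\nu(r)$.

Let $A$ be a non-empty finite subset of $X$ with weighting $w$, and let $F(x):=\sum_aw_a\phi(x-a)$. Then $F$ is supported in $X_r$ and $\int F=J_\nu(r)|A|$. Using Plancherel's theorem, then \eqref{eq:Multiplier}, and then Fourier inversion with~\eqref{eq:Finite}, we get
\[
 \int|F|^2\le\frac{J_\nu(\rho)^2}{(2\pi)^n}\int_{\R^n}
 \Bigl|\sum_aw_ae^{-ia\cdot\xi}\Bigr|^2(1+\|\xi\|^2)^{-\nu}\dd\xi
 =\frac{J_\nu(\rho)^2}{n!\,\omega_n}\,|A| .
\]
The Cauchy--Schwarz inequality on $X_r$ now gives
\[
 J_\nu(r)^2|A|^2\le\Vol(X_r)\,\frac{J_\nu(\rho)^2}{n!\,\omega_n}\,|A| .
\]
Divide by $|A|$ and take the supremum over $A$.
\end{proof}

\section{The magnitude of a convex body: a lower bound}

In this section we bound the magnitude of a convex body from below by a linear combination of its intrinsic volumes. A function which equals $1$ on the body has about $n/2$ derivatives vanishing at the boundary. We will see that, unless its norm is very large, this keeps it close to $1$ for a distance of nearly $n/2$ along a normal ray. The rays leaving a face of codimension $k$ carry the weight $t^{k-1}$, so we begin with a weighted problem on the half-line.

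\subsection{The problem on a ray}

For integers $p\ge0$ and $k\ge1$, and a real function $y$ on $[0,\infty)$, define
\[
 E_{p,k}(y):=\int_0^\infty\sum_{j=0}^p\binom pj\,y^{(j)}(t)^2\,t^{k-1}\dd t .
\]
For $p\ge1$, Pascal's rule gives
\begin{equation}\label{eq:Pascal}
 E_{p,k}(y)=E_{p-1,k}(y)+E_{p-1,k}(y').
\end{equation}
We take the unweighted case first.

\begin{lemma}\label{Lemma:Plateau}
Let $p\ge1$, and suppose that $y\in H^p(0,\infty)$ equals $1$ near $0$. Then $E_{p,1}(y)\ge p$. Moreover, if $0<\delta<1$ and $0\le t\le(1-\delta)p$ then
\[
 (1-y(t))^2\le2e^{-p\delta^2/2}E_{p,1}(y).
\]
\end{lemma}

\begin{proof}
For $j<p$ we have $2\int_0^\infty y^{(j)}y^{(j+1)}=-y^{(j)}(0)^2$, which is $-1$ if $j=0$ and is $0$ otherwise. So \eqref{eq:Pascal} gives
\[
 E_{p,1}(y)=E_{p-1,1}(y+y')+1 .
\]
The function $y+y'$ again equals $1$ near $0$. Repeating the step, and writing $G:=(1+\frac{\mathrm d}{\mathrm dt})^py$, we obtain
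\[
 E_{p,1}(y)=p+\|G\|_{L^2}^2 .
\]
This proves the first assertion.

The function $1-y$ vanishes near $0$ and satisfies $(1+\frac{\mathrm d}{\mathrm dt})^p(1-y)=1-G$. Hence
\[
 1-y(t)=\int_0^t\gamma(s)\bigl(1-G(t-s)\bigr)\dd s,
 \qquad\text{where }\gamma(s):=\frac{s^{p-1}e^{-s}}{(p-1)!}.
\]
Let $q:=\int_0^t\gamma$. Since $0\le\gamma\le1$ and $q\le1$, we have $|1-y(t)|\le\sqrt q\,(1+\|G\|_{L^2})$, and so $(1-y(t))^2\le2qE_{p,1}(y)$. Finally, taking $\lambda=\delta/(1-\delta)$,
\[
 q\le\int_0^\infty e^{\lambda(t-s)}\gamma(s)\dd s
 =\frac{e^{\lambda t}}{(1+\lambda)^p}\le e^{\delta p}(1-\delta)^p\le e^{-p\delta^2/2}.\qedhere
\]
\end{proof}

The weight can be removed at the cost of about $k/2$ derivatives.

\begin{lemma}\label{Lemma:Hardy}
Let $1\le k\le2m-1$ and put $p:=m-\lfloor k/2\rfloor$, so that $p\ge1$. If $y$ is smooth on $[0,\infty)$ and has bounded support then
\[
 k\,E_{m,k}(y)\ge4\Bigl(\frac k{2e}\Bigr)^kE_{p,1}(y).
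\]
\end{lemma}

\begin{proof}
Let $z$ be smooth on $[0,\infty)$ with bounded support. For $l\ge3$, integration by parts gives $(l-2)\int z^2t^{l-3}=-2\int zz't^{l-2}$, and the Cauchy--Schwarz inequality then gives Hardy's inequality
\[
 \int_0^\infty z'^2\,t^{l-1}\dd t\ge\Bigl(\frac{l-2}2\Bigr)^2\int_0^\infty z^2\,t^{l-3}\dd t .
\]
Similarly $\int z^2=-2\int tzz'\le\int(z^2+z'^2)\,t$. Applying these to the derivatives of $y$ and using~\eqref{eq:Pascal}, we find that for $i\ge1$ and $l\ge3$,
\[
 E_{i,l}(y)\ge\Bigl(\frac{l-2}2\Bigr)^2E_{i-1,l-2}(y)
 \quad\text{and}\quad
 E_{i,2}(y)\ge E_{i-1,1}(y).
\]
After $\lfloor k/2\rfloor$ such steps we reach $E_{m,k}(y)\ge h\,E_{p,1}(y)$, where $h=\Gamma(k/2)^2/\pi$ for odd $k$ and $h=\Gamma(k/2)^2$ for even $k$. Stirling's inequality $\Gamma(x)\ge\sqrt{2\pi/x}\,(x/e)^x$ gives $kh\ge4(k/2e)^k$ in both cases.
\end{proof}

The constant in Lemma~\ref{Lemma:Hardy} is far smaller than the $\nu^k$ that we are aiming for. However, when $k$ is small compared with $n$, the exponential factor in Lemma~\ref{Lemma:Plateau} makes up for the loss.

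\begin{prop}\label{Prop:Ray}
Let $1\le k\le2m-1$. If $y$ is smooth on $[0,\infty)$, has bounded support and equals $1$ near $0$, then
\[
 \bigl(k\,E_{m,k}(y)\bigr)^{1/k}\ge\nu\exp\Bigl(-80\,\psi\Bigl(\frac k{n+1}\Bigr)\Bigr).
\]
\end{prop}

\begin{proof}
Write $E:=E_{m,k}(y)$, $x:=k/(n+1)$, $L:=\log(e/x)$ and $\psi:=\psi(x)=\sqrt{xL}$. Let $p$ be as in Lemma~\ref{Lemma:Hardy}.

Suppose first that $\psi>1/10$. Then $x>10^{-3}$, so $L<8<80\psi$. As $E_{p,1}(y)\ge1$, Lemma~\ref{Lemma:Hardy} gives $(kE)^{1/k}\ge k/2e=\nu e^{-L}$, which is enough.

Now suppose that $\psi\le1/10$. Then $x\le\psi^2\le1/100$, and
\[
 p\ge\frac{n-k}2\ge\nu(1-2x)\ge\frac{n+1}3 .
\]
Put $\delta:=5\psi$ and $R:=(1-\delta)p$, and note that $p\delta^2/2\ge3kL$. We claim that
\begin{equation}\label{eq:Claim}
 kE\ge(1-x)^2R^k .
\end{equation}
In proving this we may assume that $kE<R^k$. Since $2R\le n+1$, Lemma~\ref{Lemma:Hardy} then gives
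\[
 E_{p,1}(y)\le\tfrac14(2eR/k)^k\le\tfrac14e^{kL}.
\]
By Lemma~\ref{Lemma:Plateau}, $(1-y(t))^2\le e^{-2kL}\le x^2$ for $0\le t\le R$. Thus $kE\ge k\int_0^Ry^2t^{k-1}\dd t\ge(1-x)^2R^k$, as claimed.

From \eqref{eq:Claim} we get
\[
 (kE)^{1/k}\ge\nu(1-x)^2(1-2x)(1-5\psi)\ge\nu(1-9\psi)\ge\nu e^{-24\psi},
\]
where the last step uses $\psi\le1/10$.
\end{proof}

\subsection{Adding up the rays}

We now integrate the preceding estimates over the normal rays of a polytope.

\begin{thm}\label{Thm:Lower}
There is an absolute constant $C_0$ such that every convex body $K$ in $\R^n$ satisfies
\[
 n!\,\omega_n|K|\ge\Vol(K)+\sum_{k=1}^n\omega_k\V_{n-k}(K)\,\nu^k
 \exp\Bigl(-C_0k\,\psi\Bigl(\frac k{n+1}\Bigr)\Bigr).
\]
It also satisfies
\begin{equation}\label{eq:Area}
 n!\,\omega_n|K|\ge\Vol(K)+\Bigl\lfloor\frac{n+1}2\Bigr\rfloor\Area(\partial K).
\end{equation}
\end{thm}

For odd $n$, the expansion quoted in the introduction shows that the coefficient of the area in~\eqref{eq:Area} is the best possible.

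\begin{proof}
Write $D:=n!\,\omega_n|K|$. Let $e_k$ be the infimum of $E_{m,k}(y)$ over smooth functions $y$ on $[0,\infty)$ which have bounded support and equal $1$ near $0$. We first show that
\begin{equation}\label{eq:Sum}
 D\ge\Vol(K)+\sum_{k=1}^nk\,e_k\,\omega_k\V_{n-k}(K).
\end{equation}

Let $P$ be an $n$-dimensional convex polytope in the interior of $K$. Each point outside $P$ is uniquely of the form $x+t\theta$, where $t>0$, the point $x$ lies in the relative interior of a proper face, and $\theta$ is a unit vector in the normal cone of that face. For a face of codimension $k$ this cone has dimension $k$ and is orthogonal to the face. Using polar coordinates in each cone, we obtain finite positive measures $\Theta_1,\dots,\Theta_n$ on the set of pairs $(x,\theta)$ such that
\[
 \int_{\R^n\setminus P}g=\sum_{k=1}^n\int\!\!\int_0^\infty g(x+t\theta)\,t^{k-1}\dd t\dd\Theta_k(x,\theta)
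\]
for all Borel functions $g\ge0$. Taking $g$ to be the indicator function of $P_r$ and comparing with~\eqref{eq:Steiner} shows that $\Theta_k$ has total mass $k\omega_k\V_{n-k}(P)$.

Suppose that $u$ is smooth, has compact support and equals $1$ on a neighbourhood of $P$. Each function $t\mapsto u(x+t\theta)$ is then admissible in the definition of $e_k$. So \eqref{eq:Local} and~\eqref{eq:Directional} give
\begin{equation}\label{eq:Polytope}
 \|u\|_{H^m}^2\ge\Vol(P)+\sum_{k=1}^nk\,e_k\,\omega_k\V_{n-k}(P).
\end{equation}
Any $u\in H^\nu(\R^n)$ which equals $1$ on $K$ is a limit in $H^m$ of such functions, by mollifying and cutting off at infinity. So it too satisfies~\eqref{eq:Polytope}. By Theorem~\ref{Thm:Meckes}, the right-hand side of~\eqref{eq:Polytope} is at most $D$. Letting $P$ tend to $K$ and using the continuity of the intrinsic volumes gives~\eqref{eq:Sum}.

Lemma~\ref{Lemma:Plateau} says that $e_1\ge m$, and $\omega_1\V_{n-1}(K)=\Area(\partial K)$, so \eqref{eq:Area} follows. If $n$ is odd then $2m-1=n$, and the first inequality of the theorem follows from \eqref{eq:Sum} and Proposition~\ref{Prop:Ray}.

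If $n$ is even then Proposition~\ref{Prop:Ray} covers only $k\le n-1$. For the missing term we use the bound
\begin{equation}\label{eq:Top}
 D-\Vol(K)\ge\omega_n(n/e)^n .
\end{equation}
When $\Vol(K)\le\omega_n(n/e)^n$, this holds because $|K|\ge1$ and $n!\ge2(n/e)^n$. Otherwise the isoperimetric inequality gives $\Area(\partial K)\ge n\omega_n(n/e)^{n-1}$, and it follows from~\eqref{eq:Area}. Combining \eqref{eq:Sum} and~\eqref{eq:Top} with weights $1-1/n$ and $1/n$ gives
\[
 D-\Vol(K)\ge\Bigl(1-\frac1n\Bigr)\sum_{k=1}^{n-1}k\,e_k\,\omega_k\V_{n-k}(K)
 +\frac{\omega_n}n\Bigl(\frac ne\Bigr)^n .
\]
Here $1-1/n\ge e^{-2/n}\ge\exp(-3\psi(k/(n+1)))$ for each $k\ge1$. Also $n^{-1}(n/e)^n\ge(\nu/2e)^n$, while $\psi(n/(n+1))\ge1/2$ and $\V_0(K)=1$. So the theorem holds with $C_0=83$.
\end{proof}

\section{The magnitude radius of a convex body}

In this section we deduce the Main Theorem, convert it into a comparison between $|K|$ and $S(K)$, and look at two families of examples. For a convex body $K$ we use the notation $f(r)=\sum_ka_kr^k$ and $\kappa(r)$ of Lemma~\ref{Lemma:Steiner}, and write $D:=n!\,\omega_n|K|=f(r(K))$.

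\subsection{Bounds on the radius}

\begin{proof}[Proof of the Main Theorem]
We start with the lower bound. Put $r:=\nu e^{-C_0\epsilon(K)}$, and define a probability distribution on $\{1,\dots,n\}$ by
\[
 \mu_k:=\frac{a_kr^k}{f(r)-f(0)} .
\]
Write $\psi_k:=\psi(k/(n+1))$. By Theorem~\ref{Thm:Lower} and the convexity of the exponential function,
\begin{equation}\label{eq:Jensen}
 \frac{D-f(0)}{f(r)-f(0)}\ge\sum_k\mu_k\,e^{C_0k(\epsilon(K)-\psi_k)}
 \ge\exp\Bigl(C_0\sum_kk\mu_k\bigl(\epsilon(K)-\psi_k\bigr)\Bigr).
\end{equation}
Since $r\le\nu$, Lemma~\ref{Lemma:Steiner} gives $\sum k^2\mu_k\le(1+\kappa(K))\sum k\mu_k$. As $\psi$ is concave and increasing, it follows that
\[
 \frac{\sum k\mu_k\psi_k}{\sum k\mu_k}
 \le\psi\Bigl(\frac1{n+1}\cdot\frac{\sum k^2\mu_k}{\sum k\mu_k}\Bigr)\le\epsilon(K).
\]
So the right-hand side of~\eqref{eq:Jensen} is at least $1$. Thus $D\ge f(r)$, which means that $r(K)\ge r$.

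For the upper bound, put $b:=\kappa(K)/\rho$ and $\delta:=b^2/64$. Then $b<2$, so $\delta<1/16$. By Lemma~\ref{Lemma:Steiner} we have $f'/f\ge\kappa(\rho)/\rho\ge b$ on $(0,\rho]$. Theorem~\ref{Thm:Upper} and Lemma~\ref{Lemma:Bessel} therefore give
\[
 D\le e^{4\delta^{3/2}\rho}f\bigl((1-\delta)\rho\bigr)
 =e^{b\delta\rho/2}f\bigl((1-\delta)\rho\bigr)\le f\bigl((1-\delta/2)\rho\bigr).
\]
Hence $r(K)\le(1-\delta/2)\rho=\rho-\kappa(K)^2/(128\rho)$.

Part~(1) follows from $\epsilon(K)\le1$ and~\eqref{eq:Rho}. For part~(2), note that $\nu/n$ and $\rho/n$ both tend to $1/2$. If $\kappa(K^{(n)})/n\to0$ then $\epsilon(K^{(n)})\to0$, so $r(K^{(n)})/n\to1/2$. Conversely, if $r(K^{(n)})/n\to1/2$ then the upper bound forces $\kappa(K^{(n)})^2=o(n^2)$.
\end{proof}

The order of magnitude in part~(1) is correct at every scale, but the radius does vary. Indeed $|tK|\to1$ as $t\to0$ by~\cite[Theorem~1]{BC}, so $r(tK)\to(n!)^{1/n}$, which is asymptotic to $n/e$.

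\begin{thm}\label{Thm:Valuation}
Every convex body $K$ in $\R^n$ satisfies
\[
 \Bigl|\log\frac{|K|}{S(K)}\Bigr|\le C\,\epsilon(K)\,\kappa(K)
 \le C\,\epsilon(K)\log\frac{S(K)}{v(K)}
\]
and
\[
 \Bigl|\log\frac{|K|-v(K)}{S(K)-v(K)}\Bigr|\le C\,\epsilon(K)\,\bigl(\kappa(K)+1\bigr).
\]
\end{thm}

\begin{proof}
By~\eqref{eq:Rho} we have $\log(\rho/\nu)\le Cn^{-2/3}$, whereas $\epsilon(K)\ge(n+1)^{-1/2}$. So the Main Theorem gives $|\log(r(K)/\nu)|\le C\epsilon(K)$. Both $r(K)$ and $\nu$ lie in $(0,\rho]$. On that interval, Lemma~\ref{Lemma:Steiner} gives
\[
 \frac{\mathrm d\log f}{\mathrm d\log r}=\kappa(r)\le\kappa(\rho)\le\frac\rho\nu\,\kappa(K)\le C\kappa(K).
\]
Together with the bound $\kappa(K)\le\log(f(\nu)/f(0))$, this proves the first line. For the second, the Cauchy--Schwarz inequality and Lemma~\ref{Lemma:Steiner}(3) give
\[
 \frac{\mathrm d\log(f-f(0))}{\mathrm d\log r}
 =\frac{\sum_{k\ge1}ka_kr^k}{\sum_{k\ge1}a_kr^k}
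 \le\frac{\sum_{k\ge1}k^2a_kr^k}{\sum_{k\ge1}ka_kr^k}\le1+\kappa(r),
\]
and we conclude in the same way.
\end{proof}

The two asymptotic formulas in the introduction follow. Indeed $\epsilon(K)\to0$ when $\kappa(K)=o(n)$, and $\epsilon(K)(\kappa(K)+1)\to0$ when $\kappa(K)=o((n/\log n)^{1/3})$.

\subsection{Balls and cubes}

The ball of radius $R$ in $\R^n$ has $f(r)=\omega_n(R+r)^n$, and so has mean codimension $n\nu/(R+\nu)$. Its magnitude radius is therefore asymptotic to $n/2$ precisely when $R/n\to\infty$. For cubes, to which the smooth expansions do not apply, we obtain the following.

\begin{prop}
Let $Q=[0,\ell]^n$, where $\ell$ depends on $n$, and let $n\to\infty$. Then $r(Q)\sim n/2$ if and only if $\ell/\sqrt n\to\infty$. If this holds and also $\ell/n^2\to0$, then
\[
 |Q|=\frac{\ell^n}{n!\,\omega_n}
 \exp\Bigl(\bigl(\tfrac32+o(1)\bigr)\Bigl(\frac{\pi n^4}{2\ell^2}\Bigr)^{1/3}\Bigr).
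\]
\end{prop}

\begin{proof}
Here $a_k=\binom nk\omega_k\ell^{n-k}$. Since $\omega_k/\omega_{k-1}\ge c/\sqrt n$ for $1\le k\le n$, we have $ka_k\ge c(n-k+1)a_{k-1}/(\ell\sqrt n)$. Multiplying by $\nu^k$ and summing gives
\[
 \kappa(Q)\ge\frac{c\sqrt n}\ell\,\bigl(n-\kappa(Q)\bigr).
\]
So $\kappa(Q)=o(n)$ implies $\ell/\sqrt n\to\infty$.

In the other direction, $f(r)/f(0)\le W(nr/\ell)$, where $W(z):=\sum_{k\ge0}\omega_kz^k/k!$. By Stirling's formula, the $k$th term of $W(z)$ is $(2\pi e^3z^2/k^3)^{k/2}$ up to a factor of order $1/k$. Consequently
\[
 \log W(z)\sim\tfrac32(2\pi z^2)^{1/3}\quad\text{as }z\to\infty,
\]
and the single term with $k=\lfloor(2\pi z^2)^{1/3}\rfloor$ has the same logarithmic asymptotics. If $\ell/\sqrt n\to\infty$ then $\kappa(Q)\le\log W(n\nu/\ell)=o(n)$. The first assertion now follows from the Main Theorem.

For the second, take $z:=nr(Q)/\ell\sim n^2/2\ell$, which tends to infinity. The index $k=\lfloor(2\pi z^2)^{1/3}\rfloor$ is $o(n)$, so $\binom nk\ge(n-k)^k/k!=e^{-o(k)}n^k/k!$. Hence $\log(f(r(Q))/f(0))\sim\frac32(2\pi z^2)^{1/3}$, as required.
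\end{proof}

\section{The magnitude of a product with a cube}

In this last section we fix a set $X\subset\R^d$, which need not be convex, and raise its dimension by multiplying it by a cube. The set is scaled by $N$ to keep pace with the radius $n/2$. The cube is taken large enough for its own boundary to have a negligible effect.

\begin{thm}\label{Thm:Product}
Let $X\subset\R^d$ be a non-empty compact set which is the closure of its interior, and let $A_N:=NX\times[0,N^3]^N\subset\R^{d+N}$. Then
\[
 \frac{(N+d)!\,\omega_{N+d}}{N^{3N+d}}\,|A_N|\to\Vol(X_{1/2})\quad\text{as }N\to\infty .
\]
\end{thm}

\begin{proof}
Write $n:=N+d$ and $D_N:=n!\,\omega_n|A_N|$. The parallel set $(A_N)_\rho$ is contained in $(NX)_\rho\times[-\rho,N^3+\rho]^N$. So Theorem~\ref{Thm:Upper} gives
\[
 \frac{D_N}{N^{3N+d}}\le\Vol(X_{\rho/N})\Bigl(1+\frac{2\rho}{N^3}\Bigr)^N .
\]
Since $\rho/N\to1/2$, the upper limit of the left-hand side is at most $\Vol(X_{1/2})$.

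For the lower limit, fix $0<r<1/2$ and a compact set $Y\subset\{x\in\R^d:\dist(x,X)<r\}$. Let $U$ be the interior of $X$. For each unit vector $\theta\in\R^d$ the set
\[
 T_\theta:=\{x+t\theta : x\in U,\ 0\le t\le r\}
\]
is open. These sets cover $Y$, because $U$ is dense in $X$. So some finite number $M$ of them cover $Y$.

Let $u\in H^\nu(\R^n)$ be real-valued and equal to $1$ on $A_N$, and let $I:=(0,N^3)^N$. Fix $\theta$. For almost every line $\Lambda$ in $\R^n$ with direction $(\theta,0)$, the restriction of $u$ to $\Lambda$ lies in $H^m(\R)$. By \eqref{eq:Local} and~\eqref{eq:Directional}, the integral of $\|u|_\Lambda\|_{H^m}^2$ over these parallel lines is at most $\|u\|_{H^\nu}^2$.

A point $z$ of $NT_\theta\times I$ is reached by travelling a distance of at most $rN$ in the direction $(\theta,0)$ from an interior point of $A_N$. Put $\delta:=1-2r$. As $m\ge N/2$, we have $rN\le(1-\delta)m$. Lemma~\ref{Lemma:Plateau}, applied along the line $\Lambda$ through $z$, therefore gives
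\[
 (1-u(z))^2\le2e^{-m\delta^2/2}\,\|u|_\Lambda\|_{H^m}^2
\]
for almost every such $z$. Each line meets $NT_\theta\times I$ in a set of length at most $N(\diam X+1)$. Integrating, and adding over the $M$ directions, we get
\[
 \int_{NY\times I}(1-u)^2\le\eta_N^2\|u\|_{H^\nu}^2,
 \qquad\text{where }\eta_N^2:=2MN(\diam X+1)\,e^{-m\delta^2/2}.
\]
Since also $\int u^2\le\|u\|_{H^\nu}^2$, the triangle inequality in $L^2(NY\times I)$ gives
\[
 N^{3N+d}\Vol(Y)\le(1+\eta_N)^2\|u\|_{H^\nu}^2 .
\]
The numbers $\eta_N$ do not depend on $u$, and they tend to $0$. By Theorem~\ref{Thm:Meckes}, the lower limit of $D_N/N^{3N+d}$ is at least $\Vol(Y)$. Varying $Y$ and $r$ shows that it is at least the volume of $\{x:\dist(x,X)<1/2\}$.

It remains to see that the set $Z:=\{x:\dist(x,X)=1/2\}$ has volume zero. Each point of $Z$ lies on the boundary of an open ball of radius $1/2$ centred in $X$, and this ball is disjoint from $Z$. So $Z$ has no points of density, and it is null by Lebesgue's density theorem.
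\end{proof}

Write $\Sigma(X)$ for the limit in Theorem~\ref{Thm:Product}. If $X$ is a convex body in $\R^d$ then Steiner's formula gives, for every $t>0$,
\[
 \Sigma(tX)=\sum_{i=0}^d\frac{\omega_{d-i}}{2^{d-i}}\,\V_i(X)\,t^i .
\]
By Federer's extension of Steiner's formula~\cite[Theorems~5.6 and~5.19]{Federer}, the same identity holds for a compact smooth domain $X$ as soon as the reach of $tX$ exceeds $1/2$, with $\V_0(X)$ equal to the Euler characteristic. Thus $\Sigma$, which is defined purely in terms of Euclidean magnitudes, determines every intrinsic volume of such a set. It also satisfies
\[
 \Sigma(K\cup L)=\Sigma(K)+\Sigma(L)-\Sigma(K\cap L)
\]
exactly, whenever the four sets are convex bodies in $\R^d$.

\end{document}
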